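\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[english]{babel}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\spn}{span}

\begin{document}
\baselineskip 18pt
\title{The almost-invariant half-space problem for Fr\'echet spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every operator $T$ on an infinite dimensional complex Fr\'echet space not isomorphic to $\omega=\C^{\N}$ has arbitrarily small perturbations $T+F$, with $F$ of rank at most one, that leave invariant a closed subspace of infinite dimension and codimension. This was known for Banach spaces, and Fougnies recently showed that it fails on $\omega$. Our theorem completes the solution of the almost-invariant half-space problem for complex Fr\'echet spaces: $\omega$ is the only exception.
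\end{abstract}
\maketitle

\section{Introduction}\label{intro}

This paper deals with invariant subspaces of finite rank perturbations of operators on Fr\'echet spaces. Fougnies \cite{F26} stated the almost-invariant half-space problem for these spaces and solved it for those of the form $X\oplus\omega$, where $X$ has a continuous norm and $\omega$ is the space of all complex sequences. We solve it for all complex Fr\'echet spaces.

An operator need not have a non-trivial closed invariant subspace. The first examples on Banach spaces are due to Enflo \cite{En87} and Read (see \cite{R85}). Beyond Banach spaces, Atzmon \cite{A83} gave an example on a nuclear Fr\'echet space, Goli\'nski \cite{G12} on the space $H(\C)$ of entire functions and on the space $s$ of rapidly decreasing sequences, and Goli\'nski and Przestacki \cite{GP19} on $C^\infty(\mathbb{R})$. Many more can be found in the papers of Menet \cite{Me17,Me20}.

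It is natural to ask how much an operator has to be changed in order to acquire an invariant subspace. For finite rank perturbations the question is of interest only for \emph{half-spaces}, that is, closed subspaces whose dimension and codimension are both infinite. Androulakis, Popov, Tcaciuc, and Troitsky \cite{APTT09} asked whether every operator on an infinite dimensional complex Banach space has a half-space that is \emph{almost-invariant}, or equivalently, invariant under a finite rank perturbation. Popov and Tcaciuc \cite{PT13} gave a positive answer for reflexive spaces. After further partial results, such as \cite{SW14} and \cite{TW17}, Tcaciuc \cite{T19} gave a positive answer for all complex Banach spaces, with perturbations of rank at most one. Tcaciuc \cite{T20} and M\"uller \cite{Mu20} then showed that the perturbation can also be taken of arbitrarily small norm.

The problem stated in \cite{F26} is whether every operator on an infinite dimensional complex Fr\'echet space has an almost-invariant half-space. Fougnies showed that the two shifts on $\omega$ have none, and found all the operators on $\omega$ with this behaviour. She also showed that there are no such operators on $X\oplus\omega$ when $X$ is infinite dimensional and has a continuous norm. These results do not cover the non-normable spaces with a continuous norm, such as $H(\C)$ and $s$, nor spaces like $C^\infty(\mathbb{R})$. Our main result is the following.

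\begin{theorem}\label{maintheorem}
Let $X$ be an infinite dimensional complex Fr\'echet space not isomorphic to $\omega$, and let $T$ be an operator on $X$. Then there is a continuous seminorm $p$ on $X$ with the following property. For every continuous seminorm $q$ on $X$ there is an operator $F$ of rank at most one such that $q(Fy)\leq p(y)$ for all $y\in X$, and $T+F$ has an invariant half-space.
\end{theorem}

For a Banach space the condition on $F$ says that $\norm{F}$ can be made arbitrarily small, so Theorem \ref{maintheorem} contains the result of \cite{T20} and \cite{Mu20}. The examples above show that one cannot always take $F=0$.

\begin{corollary}\label{maincor}
For an infinite dimensional complex Fr\'echet space $X$ the following are equivalent:
\begin{enumerate}
\item every operator on $X$ has an almost-invariant half-space;
\item every operator on $X$ has an almost-invariant half-space with defect at most one;
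\item $X$ is not isomorphic to $\omega$.
\end{enumerate}
\end{corollary}

The starting point is the method of \cite{T20}, which goes back to \cite{APTT09,PT13,T19}. One takes a sequence along which a local resolvent blows up, extracts a biorthogonal system, and uses it to solve the equations $f\bigl((\lambda_nI-T)^{-1}x\bigr)=1$ with $x\otimes f$ small. The resolvent vectors then become eigenvectors of $T+x\otimes f$. In a Banach space the blow-up occurs at the boundary of the spectrum. In a Fr\'echet space that boundary may be empty: differentiation has spectrum $\C$ on $H(\C)$, and has empty spectrum on the space of functions in $C^\infty[0,1]$ that vanish to infinite order at $0$. We therefore argue in the opposite direction. If no version of the method applies to $T$, we show that $T$ has a one-sided resolvent off a finite set, and that the matrix coefficients of this resolvent are rational functions. This can happen only on $\omega$.

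Section \ref{def} fixes the notation, recalls the results we need, and reduces the problem to a cyclic operator. In Section \ref{mainsection} we give four constructions of small rank-one perturbations, and then combine them to prove Theorem \ref{maintheorem}.

\section{Definitions and Preliminaries}\label{def}

All spaces are complex, and operators are linear and continuous. Throughout, $X$ is an infinite dimensional Fr\'echet space whose topology is given by seminorms $\norm{\cdot}_1\leq\norm{\cdot}_2\leq\cdots$, and $X^*$ is its dual. For $g\in X^*$ put
$$
\norm{g}_k^*:=\sup\{|g(y)|:\norm{y}_k\leq 1\}\in[0,\infty],\qquad X_k^*:=\{g\in X^*:\norm{g}_k^*<\infty\}.
$$
The $X_k^*$ are Banach spaces and they increase to $X^*$. A subset of $X^*$ is equicontinuous if and only if it is bounded in some $X_k^*$. We write $[x_n]$ for the closed linear span of a sequence, $x\otimes f$ for the operator $y\mapsto f(y)x$, $\sigma_p$ for the set of eigenvalues, and $\lambda-T$ for $\lambda I-T$.

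If $(y_n)\subseteq X$ and $(g_n)\subseteq X^*$ are biorthogonal sequences, then $[y_{2n}]$ and $\bigcap_n\Ker g_{2n}$ are half-spaces. Such sequences can be built by induction in any infinite dimensional Fr\'echet space, so every such space contains a half-space.

Suppose that every $X_k^*$ is finite dimensional. Then $X$ carries its weak topology, and $X^*$ has a countable Hamel basis $(f_n)$. The map $y\mapsto(f_n(y))$ is an isomorphism of $X$ onto a dense and complete subspace of $\omega$, hence onto $\omega$. On the other hand, $\omega^*$ has countable dimension, while an infinite dimensional Banach space does not. Thus the following conditions are equivalent: $X$ is not isomorphic to $\omega$; some $X_k^*$ is infinite dimensional; $X^*$ has uncountable dimension.

\begin{definition}[\cite{APTT09}]
A closed subspace $Y$ is \emph{almost-invariant} for $T$ if $TY\subseteq Y+E$ for some finite dimensional subspace $E$. The least possible dimension of $E$ is the \emph{defect} of $Y$.
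\end{definition}

A subspace invariant under $T+F$ is almost-invariant for $T$, with defect at most the rank of $F$. The situation on $\omega$ is described by the next theorem, which we quote for comparison. It is not used in the proofs of Theorem \ref{maintheorem} and Corollary \ref{maincor}.

\begin{theorem}[\cite{F26}]\label{omega}
For an operator $T$ on $\omega$ the following are equivalent: $T$ has no almost-invariant half-space; $T$ has no invariant half-space; $T$ is similar to $\lambda I+S+R$, where $\lambda\in\C$, $S$ is the forward or the backward shift, and $R$ has finite rank.
\end{theorem}

Adapting the terminology of \cite{Mu20}, we say that $T$ has \emph{property} (P) if it satisfies the conclusion of Theorem \ref{maintheorem}. Each of the following conditions implies (P):
\begin{itemize}
\item $T$ has an invariant half-space (take $F=0$);
\item there are $f\in X^*$ and $x_N\to0$ such that each $T+x_N\otimes f$ has an invariant half-space (take $p=|f|$);
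\item there are $x\in X$, $k\in\N$ and $f_N\in X^*$ with $\norm{f_N}_k^*\to0$ such that each $T+x\otimes f_N$ has an invariant half-space (take $p=\norm{\cdot}_k$).
\end{itemize}

Part (b) of the following lemma is a version of Kaplansky's lemma on locally algebraic operators \cite{K71}, which is put to a similar use in \cite{T20}.

\begin{lemma}\label{algebraic}
Suppose that $T$ has no invariant half-space.
\begin{enumerate}
\item[(a)] For each non-zero polynomial $r$, the spaces $\Ker r(T)$ and $\Ker r(T^*)$ are finite dimensional.
\item[(b)] There is $e\in X$ such that $(T^ne)_{n\geq0}$ is linearly independent. If $X$ is not isomorphic to $\omega$, there is also $f_0\in X^*$ such that $(T^{*n}f_0)_{n\geq0}$ is linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By factoring $r$, it suffices to treat $\lambda-T$ and $\lambda-T^*$. Every closed subspace of $\Ker(\lambda-T)$ is invariant, so this kernel contains no half-space and is finite dimensional. Every closed subspace containing $Z:=\overline{(\lambda-T)X}$ is invariant, so $X/Z$ contains no half-space. Hence $X/Z$ and its dual $\Ker(\lambda-T^*)$ are finite dimensional.

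(b) Let $(A,E)$ be either $(T,X)$, or $(T^*,X_k^*)$ with $X_k^*$ infinite dimensional. We do not need $E$ to be invariant under $A$. Suppose that every $v\in E$ has a minimal monic polynomial $m_v$ with $m_v(A)v=0$. We have $\deg m_v\leq n$ exactly when all the determinants $\det\bigl(\langle A^iv,w_j\rangle\bigr)_{i,j=0}^n$ vanish, where the $w_j$ run over $X^*$ in the first case and over $X$ in the second. This is a closed condition on $v\in E$. By Baire's theorem, $\deg m_v$ is bounded on a non-empty open set $U\subseteq E$. Choose $v\in U$ for which it is largest.

Let $w\in E$, and let $r$ be the least common multiple of $m_v$ and $m_w$. Then $r(A)$ annihilates $v+tw$ for all $t\in\C$. Each of the finitely many proper monic divisors of $r$ does so for at most one $t$, since it cannot annihilate both $v$ and $w$. So there is $t$ with $v+tw\in U$ and $m_{v+tw}=r$. By maximality $r=m_v$. Therefore $E\subseteq\Ker m_v(A)$, which contradicts (a).
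\end{proof}

Property (P) is not affected by discarding a finite dimensional piece, in the following two senses. First, let $Z$ be a closed invariant subspace of finite codimension, with a continuous projection $Q$ onto it. If $T|_Z$ has (P), so does $T$: replace $p$ by $p\circ Q$ and $F$ by $FQ$. Second, let $K$ be a finite dimensional invariant subspace, $\pi:X\to X/K$ the quotient map, and $L$ a continuous linear right inverse of $\pi$. If the induced operator on $X/K$ has (P), so does $T$: given $q$, choose $F$ for the seminorm $q\circ L$, replace $p$ by $p\circ\pi$ and $F$ by $LF\pi$, and take the preimage of the half-space under $\pi$.

Now suppose that $X^*$ has uncountable dimension and that $T$ fails (P). Take $e$ as in Lemma \ref{algebraic}. The invariant subspace $[T^ne]_{n\geq0}$ is infinite dimensional and is not a half-space, so it has finite codimension. Its dual has uncountable dimension, and the restriction of $T$ to it fails (P). So we may assume that it is all of $X$. Next take $f_0$ as in Lemma \ref{algebraic}. The invariant subspace $K=\bigcap_{n\geq0}\Ker(T^{*n}f_0)$ has infinite codimension, so it is finite dimensional. Passing to $X/K$ preserves all our assumptions, so we may assume that $K=\{0\}$.

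Thus, if Theorem \ref{maintheorem} is false, there is an operator $T$ without (P), on a space whose dual has uncountable dimension, together with $e\in X$ and $f_0\in X^*$ such that
\begin{equation}\label{cyclic}
[T^ne]_{n\geq0}=X\qquad\text{and}\qquad\bigcap_{n\geq0}\Ker(T^{*n}f_0)=\{0\}.
\end{equation}

We shall need two classical theorems. The closed range theorem \cite[Theorem 26.3]{MV97} says that an operator between Fr\'echet spaces has closed range if and only if its adjoint has $w^*$-closed range. The second is the abstract Mittag-Leffler theorem (see \cite{Es84}).

\begin{theorem}\label{ML}
Let $(A_n)_{n\geq0}$ be non-empty complete metric spaces, and let $\theta_n:A_{n+1}\to A_n$ be continuous maps with dense range. Then for a dense set of points $u_0\in A_0$ there are $u_n\in A_n$, $n\geq1$, such that $\theta_n(u_{n+1})=u_n$ for all $n\geq0$.
\end{theorem}

\section{Small rank-one perturbations on Fr\'echet spaces}\label{mainsection}

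We begin with a substitute for the Johnson--Rosenthal selection principle \cite{JR72}, on which the arguments of \cite{T19,T20} rest. We use the convention $c/\infty=0$.

\begin{definition}
A sequence $(g_n)$ in $X^*$ is \emph{escaping} if, for every $k\in\N$ and every $y\in X$,
$$
\norm{g_n}_k^*\to\infty\qquad\text{and}\qquad \frac{g_n(y)}{\norm{g_n}_k^*}\to0 .
$$
\end{definition}

A sequence that is not equicontinuous has a subsequence with $\norm{g_n}_n^*\geq n$, and this subsequence satisfies the first condition for every $k$. The functionals $g_n/\norm{g_n}_k^*$ are dominated by $\norm{\cdot}_k$, so it is enough to check the second condition on a dense set of vectors $y$. The next lemma is proved by a gliding hump argument, in the spirit of Eidelheit's theorem \cite{Ei36}.

\begin{lemma}\label{interp}
Every escaping sequence $(g_n)$ has a subsequence $(g_{n_j})_{j\geq1}$ with the following property. If $N\in\N$, $|a_j|\leq1$ for all $j$, and $a_j=0$ for $j<N$, then there is $x\in X$ such that $\norm{x}_N\leq2^{1-N}$ and $g_{n_j}(x)=a_j$ for all $j$.
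\end{lemma}

\begin{proof}
Let $M$ be a closed subspace of finite codimension, let $k\in\N$, and put
$$
\beta_n:=\sup\{|g_n(y)|:y\in M,\ \norm{y}_k\leq1\}.
$$
Write $I=Q+\sum_{i=1}^m w_i\otimes\phi_i$, where $Q$ is a continuous projection onto $M$. There are $l$ and $C>0$ such that $\norm{Qy}_k\leq C\norm{y}_l$ and $|\phi_i(y)|\leq C\norm{y}_l$ for all $y$ and $i$. Then
$$
\norm{g_n}_l^*\leq C\beta_n+C\sum_{i=1}^m|g_n(w_i)|.
$$
As $(g_n)$ is escaping, this gives $\beta_n\geq\norm{g_n}_l^*/(2C)$ for all large $n$, including those for which $\norm{g_n}_l^*=\infty$. Hence $\beta_n\to\infty$ and $g_n(z)/\beta_n\to0$ for every $z\in X$. So, given $z_1,\dots,z_r\in X$ and $\veps>0$, for all large $n$ there is $y\in M$ with
$$
g_n(y)=1\qquad\text{and}\qquad\Bigl(1+\sum_{i=1}^r|g_n(z_i)|\Bigr)\norm{y}_k\leq\veps .
$$

Using this, choose inductively $n_1<n_2<\cdots$ and $y_j\in\bigcap_{i<j}\Ker g_{n_i}$ such that
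$$
g_{n_j}(y_j)=1\quad\text{and}\quad B_j\norm{y_j}_j\leq2^{-j},\qquad\text{where } B_j:=1+\sum_{i<j}B_i|g_{n_j}(y_i)| .
$$
Given $(a_j)$ as in the statement, define $c_j:=a_j-\sum_{i<j}c_ig_{n_j}(y_i)$. By induction, $|c_j|\leq B_j$ for all $j$ and $c_j=0$ for $j<N$. Thus $x:=\sum_jc_jy_j$ converges, $\norm{x}_N\leq\sum_{j\geq N}2^{-j}=2^{1-N}$, and $g_{n_j}(x)=\sum_{i\leq j}c_ig_{n_j}(y_i)=a_j$.
\end{proof}

We use Lemma \ref{interp} in two ways. The subsequence has a biorthogonal sequence in $X$, and in particular it is linearly independent. Also, there are vectors $x_N$ such that
\begin{equation}\label{ones}
x_N\to0\qquad\text{and}\qquad g_{n_j}(x_N)=1\ \text{ for all } j\geq N.
\end{equation}

\begin{proposition}\label{dualprop}
Let $(g_n)$ be escaping, and suppose that $(\lambda_n-T^*)g_n=f$ for some scalars $\lambda_n$ and a fixed $f\in X^*$, possibly zero. Then $T$ has \textup{(P)}.
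\end{proposition}

\begin{proof}
Take $(g_{n_j})$ from Lemma \ref{interp} and $x_N$ as in (\ref{ones}). For $j\geq N$,
$$
(T+x_N\otimes f)^*g_{n_j}=T^*g_{n_j}+f=\lambda_{n_j}g_{n_j}.
$$
So the half-space $\bigcap_{j\geq N}\Ker g_{n_{2j}}$ is invariant under $T+x_N\otimes f$.
\end{proof}

Since every scalar may be an eigenvalue of $T$, we need one-sided resolvents. For a closed subspace $M$ of finite codimension, let $\rho_M$ be the set of all $\lambda\in\C$ such that $\lambda-T$ maps $M$ bijectively onto $X$. For $\lambda\in\rho_M$ let $R_M(\lambda):X\to M$ be the inverse map, which is continuous by the open mapping theorem. Applying $R_M(\lambda)$ to the equality $(\lambda-T)R_M(\mu)x=x+(\lambda-\mu)R_M(\mu)x$, we get
\begin{equation}\label{resid}
R_M(\lambda)-R_M(\mu)=(\mu-\lambda)R_M(\lambda)R_M(\mu)\qquad(\lambda,\mu\in\rho_M).
\end{equation}

\begin{lemma}\label{level}
Let $x\in X$, $f\in X^*$, and let $(\lambda_n)$ be distinct points of $\rho_M$. Put $h_n:=R_M(\lambda_n)x$ and $g_n:=f\circ R_M(\lambda_n)$, and suppose that $f(h_n)=1$ for all $n$. Then $g_n(h_m)=0$ for $m\neq n$. If $(g_n)$ is linearly independent, then $T+x\otimes f$ has an invariant half-space.
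\end{lemma}

\begin{proof}
By (\ref{resid}), $(\lambda_m-\lambda_n)g_n(h_m)=f(h_n)-f(h_m)=0$. Moreover,
$$
(T+x\otimes f)h_n=(\lambda_nh_n-x)+x=\lambda_nh_n .
$$
The $h_n$ are non-zero eigenvectors with distinct eigenvalues, so $[h_{2n}]$ is an infinite dimensional invariant subspace of $T+x\otimes f$. It is annihilated by all the $g_{2n+1}$, so it has infinite codimension when these are linearly independent.
\end{proof}

The second construction is the counterpart of the blow-up argument in \cite{T19,T20}.

\begin{proposition}\label{blowup}
Let $f\in X^*$, and let $\lambda_n\in\rho_M$ converge to a point $\lambda\in\C$ such that $(\lambda-T)M$ is dense in $X$. If the sequence $g_n:=f\circ R_M(\lambda_n)$ is not equicontinuous, then $T$ has \textup{(P)}.
\end{proposition}

\begin{proof}
After passing to a subsequence, $\norm{g_n}_k^*\to\infty$ for every $k$. For $y\in M$ we have $g_n((\lambda-T)y)=f(y)+(\lambda-\lambda_n)g_n(y)$, and hence
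$$
\frac{|g_n((\lambda-T)y)|}{\norm{g_n}_k^*}\leq\frac{|f(y)|}{\norm{g_n}_k^*}+|\lambda-\lambda_n|\,\norm{y}_k\longrightarrow0 .
$$
Since $(\lambda-T)M$ is dense, $(g_n)$ is escaping. Take $(g_{n_j})$ from Lemma \ref{interp} and $x_N$ as in (\ref{ones}). The $g_{n_j}$ are linearly independent, so the $\lambda_{n_j}$ are distinct. Lemma \ref{level}, applied to $(\lambda_{n_j})_{j\geq N}$, shows that $T+x_N\otimes f$ has an invariant half-space.
\end{proof}

In the third construction the blow-up is detected by explicit functionals. Here it is the functional, and not the vector, that is made small.

\begin{proposition}\label{cauchy}
Let $\Omega\subseteq\C$, and let $\Gamma$ be an infinite subset of $\overline{\Omega}\setminus\Omega$. Suppose that there are $x\in X$, $f\in X^*$, vectors $(h_\mu)_{\mu\in\Omega}$ in $X$, and functionals $(g_\gamma)_{\gamma\in\Gamma}$ in $X^*$ such that, for all $\mu\in\Omega$ and $\gamma\in\Gamma$,
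$$
(\mu-T)h_\mu=x,\qquad(\gamma-T^*)g_\gamma=f,\qquad g_\gamma(x)-f(h_\mu)=1 .
$$
Then $T$ has \textup{(P)}.
\end{proposition}

\begin{proof}
We have $g_\gamma(x)=g_\gamma((\mu-T)h_\mu)=(\mu-\gamma)g_\gamma(h_\mu)+f(h_\mu)$, so
\begin{equation}\label{kernel}
g_\gamma(h_\mu)=\frac1{\mu-\gamma}.
\end{equation}
Choose distinct points $\gamma_n\in\Gamma$, $n\geq1$, that converge in the Riemann sphere to a point different from all of them. If each $X_k^*$ contains $g_{\gamma_n}$ for only finitely many $n$, then $(g_{\gamma_n})$ is escaping and Proposition \ref{dualprop} applies. So we may pass to a subsequence and assume that all the $g_{\gamma_n}$ lie in the same $X_k^*$. Put
$$
C_n:=\max\{1,\norm{g_{\gamma_n}}_k^*\},\qquad d_n:=\inf_{m\neq n}|\gamma_n-\gamma_m|>0 .
$$
Choose $\mu_n\in\Omega$ so close to $\gamma_n$ that the non-zero number $\eta_n:=C_n(\mu_n-\gamma_n)$ satisfies $|\eta_n|\leq2^{-n-2}\min\{1,d_n\}$.

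Define a contraction $J:\ell_1\to X_k^*$ by $Jc:=\sum_mc_mg_{\gamma_m}/C_m$. By (\ref{kernel}),
$$
\eta_n\,(Jc)(h_{\mu_n})=c_n+\sum_{m\neq n}a_{nm}c_m,\qquad\text{where } a_{nm}:=\frac{\eta_n}{C_m(\mu_n-\gamma_m)} .
$$
For $m\neq n$ we have $|\mu_n-\gamma_m|\geq d_n/2$, so $|a_{nm}|\leq2^{-n-1}$. With $a_{nn}:=0$, the matrix $A=(a_{nm})$ therefore has norm at most $1/2$ on $\ell_1$, and $\norm{(I+A)^{-1}}\leq2$. Let $(e_j)$ be the unit vector basis of $\ell_1$, and put $\phi_j:=\eta_jJ(I+A)^{-1}e_j$. Then
$$
\phi_j(h_{\mu_n})=\delta_{jn}\qquad\text{and}\qquad\norm{\phi_j}_k^*\leq2^{-j-1}.
$$
The functional $f_N:=\sum_{j\geq N}\phi_j$ satisfies $\norm{f_N}_k^*\leq2^{-N}$, and $f_N(h_{\mu_n})=1$ for $n\geq N$. So $(T+x\otimes f_N)h_{\mu_n}=\mu_nh_{\mu_n}$ for $n\geq N$, and the half-space $[h_{\mu_{2n}}]_{n\geq N}$ is invariant under $T+x\otimes f_N$.
\end{proof}

The last construction needs no resolvent. Its half-space is spanned by an infinite Jordan chain, as in the final case of the proof in \cite{Mu20}, but here the chain is created by the perturbation.

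\begin{proposition}\label{denserange}
If for some $\lambda\in\C$ the operator $S:=\lambda-T$ has dense range and is not surjective, then $T$ has \textup{(P)}.
\end{proposition}

\begin{proof}
We first show that $S^*X^*$ has infinite codimension in $X^*$. Otherwise there are $\phi_1,\dots,\phi_m\in X^*$ such that the operator $V:y\mapsto(Sy,\phi_1(y),\dots,\phi_m(y))$ from $X$ to $X\times\C^m$ has a surjective adjoint. By the closed range theorem $VX$ is closed. Then $SX\times\C^m=VX+(\{0\}\times\C^m)$ is closed as well, and so $SX=X$, a contradiction.

Choose $f_1,f_2,\ldots\in X^*$ linearly independent modulo $S^*X^*$, and for $n\geq1$ put $M_n:=\bigcap_{j\leq2n}\Ker f_j$. If $g\in X^*$ vanishes on $SM_n$, then $S^*g\in\spn\{f_1,\dots,f_{2n}\}$. This forces $S^*g=0$, and hence $g=0$. Thus every $SM_n$ is dense in $X$.

Next, if $D$ is a dense linear subspace of $X$ and $A$ is a non-empty closed affine subspace of finite codimension, then $D\cap A$ is dense in $A$. Indeed, write $A=\{y:\Phi y=a\}$ with $\Phi:X\to\C^m$ a surjective operator. Then $\Phi D=\C^m$, so $\Phi$ has a linear right inverse $L$ with values in $D$. The continuous map $y\mapsto y+L(a-\Phi y)$ sends $D$ into $D\cap A$ and fixes every point of $A$, which proves the assertion.

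Define $A_0:=X$, $A_1:=\{y:f_1(y)=1,\ f_2(y)=0\}$, and
$$
A_{n+1}:=M_{n+1}\cap S^{-1}(A_n)\qquad(n\geq1).
$$
The set $SA_1$ is a translate of $SM_1$, so it is dense in $A_0$. If $n\geq1$ and $A_n$ is a non-empty closed affine subspace of finite codimension, then $SA_{n+1}=A_n\cap SM_{n+1}$ is dense in $A_n$. Hence $A_{n+1}$ is again a non-empty closed affine subspace of finite codimension. By Theorem \ref{ML}, for a dense set of vectors $x\in X$ there are $u_n\in A_n$ such that $Su_1=x$ and $Su_{n+1}=u_n$ for $n\geq1$.

Fix such an $x$ and put $F:=x\otimes f_1$. Since $f_1(u_1)=1$ and $f_1(u_n)=0$ for $n\geq2$,
$$
(\lambda-T-F)u_1=0\qquad\text{and}\qquad(\lambda-T-F)u_{n+1}=u_n\quad(n\geq1).
$$
As $u_1\neq0$, the $u_n$ are linearly independent, and $Y:=[u_n]_{n\geq1}$ is an infinite dimensional invariant subspace of $T+F$. The functionals $f_1,\dots,f_{2n}$ vanish on $u_m$ for all $m>n$. Their linear combinations that also vanish on $u_1,\dots,u_n$ form a space of dimension at least $n$, which annihilates $Y$. So $Y$ has infinite codimension. Since $x$ can be taken arbitrarily close to $0$, $T$ has (P).
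\end{proof}

\begin{remark}
In a Banach space, a sequence is escaping precisely when its norms tend to infinity and its normalization is $w^*$-null. In $H(\C)$, as in every Fr\'echet--Schwartz space, a $w^*$-null sequence of functionals tends to zero in the norm of some $X_k^*$. This is why the definition uses a separate normalization for each $k$.
\end{remark}

We now combine the four constructions.

\begin{proof}[Proof of Theorem \ref{maintheorem}]
Suppose that the theorem is false. By Section \ref{def}, we may assume that $X^*$ has uncountable dimension, that $T$ fails (P), and that $e$ and $f_0$ satisfy (\ref{cyclic}). Put $\Sigma:=\sigma_p(T^*)$. For $\lambda\notin\Sigma$ the operator $\lambda-T$ has dense range, so Proposition \ref{denserange} gives
\begin{equation}\label{onto}
(\lambda-T)X=X\qquad\text{for all }\lambda\in\C\setminus\Sigma .
\end{equation}
We will use twice the fact that a subset of $\C$ with finite boundary is finite or cofinite. It holds because the complement of a finite set is connected.

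\emph{Step 1: $\Sigma$ is compact.} By (\ref{cyclic}), no eigenvector of $T^*$ vanishes at $e$. For $\gamma\in\Sigma$ let $g_\gamma$ be the eigenvector with $g_\gamma(e)=1$. Then $g_\gamma(r(T)e)=r(\gamma)$ for every polynomial $r$.

Suppose that $\gamma_n\in\Sigma$ and $|\gamma_n|\to\infty$. Let $g_n$ be a multiple of $g_{\gamma_n}$ with $\norm{g_n}_n^*\geq n$. Since $g_n(y)=g_n(Ty)/\gamma_n$, we have $|g_n(y)|/\norm{g_n}_k^*\leq\norm{Ty}_k/|\gamma_n|\to0$. So $(g_n)$ is escaping, and Proposition \ref{dualprop} with $f=0$ gives (P). Hence $\Sigma$ is bounded.

Suppose that $\{g_\gamma:\gamma\in\Sigma\}$ is not equicontinuous, and choose $\gamma_n\in\Sigma$ with $\norm{g_{\gamma_n}}_n^*\geq n$. The sequence $(g_{\gamma_n})$ is bounded at each of the vectors $r(T)e$, and these vectors are dense. So it is escaping, and again Proposition \ref{dualprop} gives (P). Hence there are $k$ and $C$ such that
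$$
|r(\gamma)|\leq C\norm{r(T)e}_k
$$
for all polynomials $r$ and all $\gamma\in\Sigma$. By continuity the inequality holds for all $\gamma\in\overline\Sigma$. For such $\gamma$ the map $r(T)e\mapsto r(\gamma)$ is well defined, and it extends to a non-zero $g\in X^*$ with $T^*g=\gamma g$. Thus $\Sigma$ is closed.

\emph{Step 2: $\Sigma$ is finite.} By (\ref{onto}), for each $\mu\in\Omega:=\C\setminus\Sigma$ there is $h_\mu$ with $(\mu-T)h_\mu=e$. By Step 1, $\partial\Sigma\subseteq\Sigma$. If $\partial\Sigma$ were infinite, Proposition \ref{cauchy} would apply with $\Gamma=\partial\Sigma$, $x=e$, $f=0$ and the functionals $g_\gamma$ of Step 1. So $\partial\Sigma$ is finite. As $\Sigma$ is bounded, it is finite.

\emph{Step 3: $\rho_M$ is cofinite for $M=X$ or for $M=\Ker f_0$.} Put $\Lambda:=\sigma_p(T)\setminus\Sigma$. By (\ref{onto}), $\C$ is the disjoint union of $\Sigma$, $\Lambda$ and $\rho_X$. By (\ref{cyclic}), $f_0$ vanishes on no eigenvector of $T$. So for $\mu\in\Lambda$ the space $\Ker(\mu-T)$ is spanned by a vector $v_\mu$ with $f_0(v_\mu)=1$, and it is a complement of $\Ker f_0$. Together with (\ref{onto}) this shows that $\Lambda\subseteq\rho_{\Ker f_0}$.

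The set $\Lambda$ is open. Otherwise, since $\Sigma$ is finite, some sequence $\lambda_n\in\rho_X$ converges to a point $\mu\in\Lambda$. Then $f_0(R_X(\lambda_n)v_\mu)=1/(\lambda_n-\mu)$ is unbounded, so the functionals $f_0\circ R_X(\lambda_n)$ are not equicontinuous. As $\mu-T$ is surjective, Proposition \ref{blowup} gives (P), a contradiction.

It follows that $\Gamma:=\partial\Lambda\setminus\Sigma$ is contained in $\rho_X$. If $\Gamma$ were infinite, Proposition \ref{cauchy} would apply with
$$
\Omega=\Lambda,\quad x=0,\quad h_\mu=v_\mu,\quad f=-f_0,\quad g_\gamma=-f_0\circ R_X(\gamma).
$$
So $\partial\Lambda$ is finite, and $\Lambda$ is finite or cofinite. In the first case $\rho_X$ is cofinite, and in the second case $\rho_{\Ker f_0}$ is cofinite.

Fix $M$ as in Step 3. Write $R(\lambda):=R_M(\lambda)$, and let $\Delta$ be the finite set $\C\setminus\rho_M$. For $f\in X^*$ and $x\in X$ define
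$$
\varphi_{f,x}(\lambda):=f(R(\lambda)x)\qquad(\lambda\in\rho_M).
$$

\emph{Step 4: every $\varphi_{f,x}$ is a rational function.} By Proposition \ref{blowup}, each $\varphi_{f,x}$ is bounded along every sequence that converges in $\rho_M$. By (\ref{resid}),
$$
\varphi_{f,x}(\mu)-\varphi_{f,x}(\lambda)=(\lambda-\mu)\,\varphi_{f,R(\lambda)x}(\mu).
$$
Letting $\mu\to\lambda$, we see first that all these functions are continuous, and then that they are holomorphic on $\rho_M$, with $\varphi_{f,x}'(\lambda)=-f(R(\lambda)^2x)$.

Suppose that $\varphi_{f,x}$ is not rational. Then it has an essential singularity at a point of $\Delta\cup\{\infty\}$. As in \cite{T18}, we use the great Picard theorem: the function takes every value, with at most one exception, infinitely often. It has only countably many critical values. So there are $w\in\C$ of arbitrarily large modulus for which there are infinitely many distinct points $\lambda_n\in\rho_M$ with $\varphi_{f,x}(\lambda_n)=w$ and $\varphi_{f,x}'(\lambda_n)\neq0$. Apply Lemma \ref{level} to $f$ and the vector $x/w$. In the notation of that lemma, $g_n(h_m)=0$ for $m\neq n$, while
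$$
g_n(h_n)=f(R(\lambda_n)^2x)/w=-\varphi_{f,x}'(\lambda_n)/w\neq0 .
$$
Hence the $g_n$ are linearly independent, and $T+(x/w)\otimes f$ has an invariant half-space. Letting $|w|\to\infty$ we obtain (P), a contradiction.

\emph{Step 5: $X^*$ has countable dimension.} Let $\Pi(z):=\prod_{\delta\in\Delta}(z-\delta)$, with $\Pi=1$ if $\Delta$ is empty, and fix $f\in X^*$. For $m,n\geq0$, consider the set of all $x\in X$ such that $\Pi^m\varphi_{f,x}$ agrees on $\rho_M$ with a polynomial of degree at most $n$. This is a closed subspace, because such polynomials form a finite dimensional space, which is closed under pointwise convergence. By Step 4 these subspaces cover $X$, so by Baire's theorem one of them equals $X$. For the corresponding $m$ and $n$, Lagrange interpolation at $n+1$ points of $\rho_M$ gives $\psi_0,\dots,\psi_n\in X^*$ such that
$$
\Pi(\lambda)^m\,f\circ R(\lambda)=\Psi(\lambda):=\sum_{j=0}^n\lambda^j\psi_j\qquad(\lambda\in\rho_M).
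$$
Since $R(\lambda)(\lambda-T)y=y$ for $y\in M$, the functional $\Pi(\lambda)^mf-(\lambda-T^*)\Psi(\lambda)$ vanishes on $M$ for every $\lambda\in\rho_M$. It is a polynomial in $\lambda$, so its coefficients vanish on $M$, and they are therefore multiples of $f_0$. Thus there is a scalar polynomial $r$ such that
$$
\Pi(\lambda)^mf-(\lambda-T^*)\Psi(\lambda)=r(\lambda)f_0
$$
as polynomials with coefficients in $X^*$. Apply to both sides the linear map $\sum_j\lambda^j\chi_j\mapsto\sum_jT^{*j}\chi_j$, which sends $(\lambda-T^*)\Psi(\lambda)$ to zero. We obtain
$$
\Pi(T^*)^mf=r(T^*)f_0\in W:=\spn\{T^{*j}f_0:j\geq0\}.
$$

Since $f$ was arbitrary, $X^*$ is the union over $m\geq0$ of the preimages of $W$ under $\Pi(T^*)^m$. The space $W$ has countable dimension, and each $\Pi(T^*)^m$ has finite dimensional kernel by Lemma \ref{algebraic}. So each preimage has countable dimension, and so does $X^*$. This contradicts our assumption on $X$ and proves the theorem.
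\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
Theorem \ref{maintheorem} shows that (3) implies (2), and (2) clearly implies (1). That (1) implies (3) is due to Fougnies \cite{F26}; we include a short argument. Identify $\omega^*$ with $\C[z]$, so that the adjoint of the backward shift $B$ is multiplication by $z$. Let $Y$ be a closed subspace of infinite codimension such that $BY\subseteq Y+E$, with $E$ finite dimensional. Then $W:=Y^\perp$ is infinite dimensional, $W_0:=(Y+E)^\perp$ has finite codimension in $W$, and $zW_0\subseteq W$. Let $D$ and $D_0$ be the sets of degrees of the non-zero elements of $W$ and $W_0$. Then $D$ is infinite, $D\setminus D_0$ is finite, and $D_0+1\subseteq D$. So $D$ contains all large integers, $W$ has finite codimension, and $Y$ is finite dimensional. Hence $B$ has no almost-invariant half-space.
\end{proof}

\begin{remark}
By Theorems \ref{maintheorem} and \ref{omega}, an operator on an infinite dimensional complex Fr\'echet space either has an almost-invariant half-space with defect at most one, or is similar to a finite rank perturbation of $\lambda I+S$, where $S$ is one of the two shifts on $\omega$. In the second case it has no almost-invariant half-space.
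\end{remark}

\begin{remark}
If $X$ is reflexive, every operator on its strong dual is the adjoint of an operator on $X$. The annihilator of an invariant half-space of $T+F$ is an invariant half-space of $T^*+F^*$. So on the strong dual of an infinite dimensional reflexive Fr\'echet space not isomorphic to $\omega$, every operator has a perturbation of rank at most one with an invariant half-space. This applies to the spaces $\mathcal{S}'(\mathbb{R}^n)$ and $\mathcal{E}'(\mathbb{R}^n)$ of tempered and of compactly supported distributions.
\end{remark}

\begin{thebibliography}{APTT09}

\bibitem[APTT09]{APTT09}
G. Androulakis, A. I. Popov, A. Tcaciuc, V. G. Troitsky,
\newblock \emph{Almost invariant half-spaces of operators on Banach spaces},
\newblock Integral Equations Operator Theory {\bf 65} (2009), 473--484.

\bibitem[A83]{A83}
A. Atzmon,
\newblock \emph{An operator without invariant subspaces on a nuclear Fr\'echet space},
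\newblock Ann. of Math. {\bf 117} (1983), 669--694.

\bibitem[Ei36]{Ei36}
M. Eidelheit,
\newblock \emph{Zur Theorie der Systeme linearer Gleichungen},
\newblock Studia Math. {\bf 6} (1936), 139--148.

\bibitem[En87]{En87}
P. Enflo,
\newblock \emph{On the invariant subspace problem for Banach spaces},
\newblock Acta Math. {\bf 158} (1987), 213--313.

\bibitem[Es84]{Es84}
J. Esterle,
\newblock \emph{Mittag-Leffler methods in the theory of Banach algebras and a new approach to Michael's problem},
\newblock Contemp. Math. {\bf 32} (1984), 107--129.

\bibitem[F26]{F26}
N. Fougnies,
\newblock \emph{Almost-invariant half-spaces of operators on $\omega$},
\newblock arXiv:2609.03468 (2026).

\bibitem[G12]{G12}
M. Goli\'nski,
\newblock \emph{Invariant subspace problem for classical spaces of functions},
\newblock J. Funct. Anal. {\bf 262} (2012), 1251--1273.

\bibitem[GP19]{GP19}
M. Goli\'nski, A. Przestacki,
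\newblock \emph{The invariant subspace problem for the space of smooth functions on the real line},
\newblock arXiv:1905.10213 (2019).

\bibitem[JR72]{JR72}
W. B. Johnson, H. P. Rosenthal,
\newblock \emph{On $w^*$-basic sequences and their applications to the study of Banach spaces},
\newblock Studia Math. {\bf 43} (1972), 77--92.

\bibitem[K71]{K71}
I. Kaplansky,
\newblock \emph{Infinite Abelian Groups},
\newblock University of Michigan Press, Ann Arbor, 1971.

\bibitem[MV97]{MV97}
R. Meise, D. Vogt,
\newblock \emph{Introduction to Functional Analysis},
\newblock Clarendon Press, Oxford, 1997.

\bibitem[Me17]{Me17}
Q. Menet,
\newblock \emph{Invariant subspaces for non-normable Fr\'echet spaces},
\newblock arXiv:1709.09933 (2017).

\bibitem[Me20]{Me20}
Q. Menet,
\newblock \emph{Invariant subspaces for Fr\'echet spaces without continuous norm},
\newblock arXiv:2007.02672 (2020).

\bibitem[Mu20]{Mu20}
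V. M\"uller,
\newblock \emph{Invariant half-spaces for rank-one perturbations},
\newblock arXiv:2006.10507 (2020).

\bibitem[PT13]{PT13}
A. I. Popov, A. Tcaciuc,
\newblock \emph{Every operator has almost-invariant subspaces},
\newblock J. Funct. Anal. {\bf 265} (2013), 257--265.

\bibitem[R85]{R85}
C. J. Read,
\newblock \emph{A solution to the invariant subspace problem on the space $\ell_1$},
\newblock Bull. London Math. Soc. {\bf 17} (1985), 305--317.

\bibitem[SW14]{SW14}
G. Sirotkin, B. Wallis,
\newblock \emph{The structure of almost-invariant half-spaces for some operators},
\newblock J. Funct. Anal. {\bf 267} (2014), 2298--2312.

\bibitem[T18]{T18}
A. Tcaciuc,
\newblock \emph{On quasinilpotent operators and the invariant subspace problem},
\newblock arXiv:1805.03277 (2018).

\bibitem[T19]{T19}
A. Tcaciuc,
\newblock \emph{The invariant subspace problem for rank-one perturbations},
\newblock Duke Math. J. {\bf 168} (2019), 1539--1550.

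\bibitem[T20]{T20}
A. Tcaciuc,
\newblock \emph{Invariant subspace problem for rank-one perturbations: the quantitative version},
\newblock arXiv preprint, June 2020.

\bibitem[TW17]{TW17}
A. Tcaciuc, B. Wallis,
\newblock \emph{Controlling almost-invariant halfspaces in both real and complex settings},
\newblock Integral Equations Operator Theory {\bf 87} (2017), 117--137.

\end{thebibliography}
\end{document}
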